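\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{res}{Result}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\M}{\mathcal M}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Zs}{\mathcal Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
{\large\bf Identification with Data Missing Not at Random When the\\[2pt]
Instrument and the Outcome Interact on an Unknown Scale}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small
\noindent{\it Abstract:}
When an outcome is missing not at random, its distribution can sometimes be recovered with an instrumental variable (IV) that predicts response but is independent of the outcome. Sun et al.\ (2018) gave a criterion for identification and verified it for a logistic response model with no interaction between the IV and the outcome. For outcomes with connected support, we remove both the known link and the absence of interaction. The link may be any unknown analytic distribution function with positive density, and the index may contain any unknown finite number of products of an unknown function of the IV with an unknown continuous function of the outcome. Under overlap, the full data law is identified in this model if and only if, for a dense set of outcome values, the IV moves the response probability through infinitely many values. For a known link and at most $r$ interaction terms, a finite number of values is enough. For the probit link and $r\ge1$, the smallest number that identifies every law is exactly $2r+3$. For a known link we also construct a root-$n$ consistent estimator of the outcome mean that uses no parametric model for the selection bias function.

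\medskip
\noindent{\it Key words and phrases:}
Identification, Instrumental variable, Interaction, Missing not at random, Unknown link.
\end{quotation}

\section{Introduction}

In many health and social surveys, the decision to respond depends on the answer that would have been given. The outcome is then missing not at random (MNAR), and adjustment for observed covariates does not remove the selection bias. A classical remedy is an instrumental variable (IV), such as a randomly assigned incentive, which
\begin{description}
\item[(i)] is independent of the outcome in the population, given the covariates, and
\item[(ii)] changes the probability of response.
\end{description}
These properties generally yield only bounds (Manski, 1990). Point identification has been obtained from normal latent errors (Heckman, 1979), from IV values that make response nearly certain (Chamberlain, 1986), and by extrapolating an analytic copula to such values (Arellano and Bonhomme, 2017).

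Another approach restricts how the IV and the outcome jointly affect response. Sun et al.\ (2018, Result 3.1) showed that a model is identified exactly when no ratio of two of its response probabilities equals the inverse ratio of two of its outcome densities. This reduces identification to a functional equation, which they solved for the separable logistic model
\begin{equation}\label{sep}
P(R=1\mid Y=y,Z=z)=\operatorname{expit}\{q(z)+h(y)\}.
\end{equation}
Here $R$ indicates response, $Y$ is the outcome and $Z$ is the IV. They also showed that one interaction term destroys identification when $Y$ and $Z$ are binary. Liu et al.\ (2020) developed the same approach for treatment effects. Sun, Miao and Wickramarachchi (2023) obtained new doubly robust estimators, taking a version of the criterion as an assumption. Related results assume homogeneous selection bias on the scale of the outcome regression (Tchetgen Tchetgen and Wirth, 2017), or no multiplicative interaction between the IV and a hidden cause of nonresponse (Zhang et al., 2025). Like (\ref{sep}), these conditions require the analyst to name a scale on which an interaction is absent. That can be difficult: if the outcome is income, for example, the effect of a cash incentive is likely to vary with it.

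In this paper, we allow both the scale and the interactions to be unknown. Our main result gives a necessary and sufficient condition for identification over all analytic links and all finite sums of product interactions. The condition concerns only how many values the IV effectively takes, and no exceptional set of laws is excluded. We then treat an IV with finite support and find the exact number of values needed under the probit link. Finally, we estimate the outcome mean at the parametric rate. The proofs are collected in a Supplemental Appendix.

\section{Notation and Assumptions}

We observe $n$ independent copies of $(R,RY,Z)$. The outcome $Y$ takes values in a Euclidean space and has law $F$ with support $\Y$. The IV takes values in an arbitrary measurable space. We suppress fully observed covariates; the identification results apply at each covariate value, and the link and the number of interactions may vary with that value. We assume the following throughout.
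\begin{description}
\item[(IV)] Exclusion restriction: $Y$ and $Z$ are independent.
\item[(S)] Support: $\Y$ is connected and contains more than one point.
\end{description}

Let $\pi(y,z)=P(R=1\mid Y=y,Z=z)$ be the extended propensity score. A \emph{link} is a real-analytic distribution function $G$ on $\R$ with $G'>0$. The logit, probit, complementary log-log, Cauchy and Student $t$ links all qualify, as do their finite mixtures. Let $\M_r(G)$ consist of the pairs $(F,\pi)$ with
\begin{equation}\label{model}
\pi(y,z)=G\{\ell(y,z)\},\qquad \ell(y,z)=q(z)+h(y)+a(z)^Tb(y),
\end{equation}
where $a$ and $b$ take values in $\R^r$, the functions $q,a$ are measurable, and $h,b$ are continuous on $\Y$. The law $F$ and all four functions are unknown. Model (\ref{sep}) is $\M_0(\operatorname{expit})$. Our largest model is
\[
\M_\infty=\bigcup_G\ \bigcup_{r\ge0}\M_r(G).
\]

Two pairs are \emph{equivalent} if they give the same observed data law. A pair $(F,\pi)$ is \emph{identified} in a model if every equivalent pair $(F^*,\pi^*)$ in that model has $F^*=F$, and hence $\pi^*=\pi$ almost everywhere. When we count the values taken by a random variable, we mean the smallest cardinality of a set that contains it almost surely.

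\section{Identification}

The observed data determine the law of $Z$ and the measures $\pi(y,z)F(dy)$. As Sun et al.\ (2018) observed, two pairs are therefore equivalent exactly when
\begin{equation}\label{equiv}
\pi(y,z)=\rho(y)\pi^*(y,z)\quad\text{almost everywhere},\qquad \rho=dF^*/dF.
\end{equation}
Our main result determines when this equation has a solution with $\rho\ne1$ in $\M_\infty$.

\begin{res}\label{main}
Suppose that (IV) and (S) hold and that $(F,\pi)\in\M_\infty$.
\begin{description}
\item[(a)] Suppose that $\pi(y,\cdot)$ is bounded away from $0$ and $1$ for each $y$. Then $(F,\pi)$ is identified in $\M_\infty$ if and only if
\begin{equation}\label{rich}
\pi(y,Z)\text{ takes infinitely many values for all $y$ in a dense subset of }\Y.
\end{equation}
\item[(b)] Without these bounds, (\ref{rich}) is still necessary. It is sufficient if ``infinitely'' is replaced by ``uncountably''.
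\end{description}
If (\ref{rich}) fails, identification fails even when the link is known.
\end{res}

Condition (\ref{rich}) is a property of the observed data law, because $\pi(y,\cdot)$ is proportional to the density of $Z$ given $(Y=y,R=1)$ relative to the marginal law of $Z$. The response probabilities may all lie in an arbitrarily short interval, and no smoothness in $z$ is needed.

The proof examines (\ref{equiv}) near an outcome value at which $\rho=1$. There, each IV value supplies a solution of a system of polynomial equations. Infinitely many solutions force the existence of complex solutions that behave like IV values with response probability close to one, and we show that these cannot exist unless $\rho\equiv1$. The idea of reaching certain response by continuation appears in Arellano and Bonhomme (2017). Here the observed law need not be analytic in any variable, and the continuation takes place in the space of coefficients. Treating the coefficients of a functional equation as points of an algebraic set is a device also used for unit equations by Evertse and Zannier (2008).

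\begin{example}
Let $\pi(y,z)=G(\theta_0+\theta_1z+\theta_2y+\theta_3zy)$ with $(\theta_1,\theta_3)\ne0$. With the logit link and binary variables, this is the unidentified model of Sun et al.\ (2018, Example 1). Suppose instead that $\Y$ is an interval and $Z$ has a density. Then $\pi(y,Z)$ has a continuous distribution for all but at most one $y$. The full data law is therefore identified, even for an analyst who knows neither $G$ nor the form or number of the interactions.
\end{example}

\begin{example}
The main restrictions cannot simply be deleted. If $\pi$ is bounded away from one, every density ratio $\rho$ uniformly close to one gives an equivalent pair $(\rho F,\pi/\rho)$. This pair is admissible if arbitrary interactions are allowed. It is also admissible if $\Y$ is finite, since every index then has the form (\ref{model}). Nor can analyticity be weakened to infinite differentiability. If $G(t)=e^t$ for $t\le-1$ and $\ell\le-2$, dividing $\pi$ by $\rho$ merely replaces $h$ by $h-\log\rho$.
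\end{example}

By Result \ref{main}, an IV with finite support cannot accommodate an unbounded number of interactions. It can accommodate a bounded number, under any given link.

\begin{res}\label{finite}
For every link $G$, integer $r\ge0$ and $\sigma\in(0,1/2)$ there is a finite $K=K(G,r,\sigma)$ with the following property. Under (IV) and (S), a pair in $\M_r(G)$ is identified in $\M_r(G)$ whenever, for each $y\in\Y$, the variable $\pi(y,Z)$ takes at least $K$ values in $[\sigma,1-\sigma]$.
\end{res}

For the normal distribution function $\Phi$, the link of Heckman's model, we can give the best possible number.

\begin{res}\label{probit}
Under (IV) and (S), a pair in $\M_r(\Phi)$ is identified in $\M_r(\Phi)$ whenever $\pi(y,Z)$ takes at least $2r+3$ values for each $y\in\Y$. For every $r\ge1$, this statement is false with $2r+2$ in place of $2r+3$.
\end{res}

Thus five incentive levels with distinct effects identify a probit model with one completely unknown product interaction, whereas four need not. The threshold depends on the link.

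\begin{example}
Let $Z$ range over the pairs $(i,j)\in\{0,\dots,r\}^2$. Choose numbers $\alpha_i,\alpha_j^*$ whose differences $\alpha_j^*-\alpha_i$ are positive and distinct. Let $F$ be uniform on a short interval centred at zero, and define
\[
e^{-\ell(y,z)}=\frac{1+\alpha_iy}{(\alpha_j^*-\alpha_i)(1+y)},\qquad
e^{-\ell^*(y,z)}=\frac{1+\alpha_j^*y}{\alpha_j^*-\alpha_i}.
\]
Both indices have the form (\ref{model}), with $r$ indicators of $i$ or of $j$ as the vector $a$. Since $1+e^{-\ell^*}=(1+y)(1+e^{-\ell})$, equation (\ref{equiv}) holds for the logit link with $\rho(y)=1+y$. Hence even $(r+1)^2$ distinct values do not identify every law in $\M_r(\operatorname{expit})$.
\end{example}

\section{Estimation and Inference}

We now estimate $\phi=E(Y)$ when $G$ and $r$ are known and there are no covariates. Suppose that $Z$ takes each of the values $1,\dots,K$ with positive probability, and that $Y$ has density $f$ on $[0,1]$. Write the index as a vector $\ell(y)=q+h(y)\one+Ab(y)\in\R^K$, where $(\one,A)$ has rank $r+1<K$. Let the columns of $N$ be an orthonormal basis of the orthogonal complement of the columns of $(\one,A)$. With $\xi=G/G'$ applied to each coordinate, put
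\[
\beta=(1,b^T)^T,\qquad \nu=N^T\xi(\ell),\qquad \Pi=I-\nu\nu^T/|\nu|^2 .
\]
We require a first-order version of identification.
\begin{description}
\item[(N)] Nonsingularity: $\nu(y)\ne0$ for all $y$, and the only constant matrix $\Lambda$ with $\Pi(y)\Lambda\beta(y)\equiv0$ is $\Lambda=0$.
\end{description}
This condition is discussed for the probit link at the end of the Appendix. Define
\begin{equation}\label{weights}
M(y)=N\left\{\frac{y\,\nu(y)}{|\nu(y)|^2}+\Pi(y)\Lambda_0\beta(y)\right\},\qquad
w_k(y)=\frac{M_k(y)}{G'\{\ell_k(y)\}},
\end{equation}
where $\Lambda_0$ solves the linear system $E\{M(Y)\beta(Y)^T\}=0$. The quadratic form of this system is $E|\Pi\Lambda\beta|^2$, so (N) gives a unique solution. Changing the representation of $\ell$ changes $N$ by an orthogonal matrix and $\beta$ by an invertible matrix, and leaves $M$ unchanged. By construction,
\begin{equation}\label{orth}
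M^T(\one,A)=0,\qquad M^T\xi(\ell)=y,\qquad E(M\beta^T)=0.
\end{equation}
The second identity gives $\phi=\sum_kE\{Rw_k(Y)\mid Z=k\}$. The other two remove the first-order effect of estimating the weights.

Fix a constant $C$. Let $\Theta$ be the set of pairs $(f,\ell)$ from $\M_r(G)$ for which $\log f$ and each $\ell_k$ are bounded by $C$ and are $C$-Lipschitz on $[0,1]$. We use cross-fitting (Chernozhukov et al., 2018).
\begin{enumerate}
\item On one half of the sample, estimate each subdensity $p_k=fG(\ell_k)$ of $(Y,R=1)$ given $Z=k$ by a histogram $\tilde p_k$ with $\lceil n^{1/3}\rceil$ equal bins.
\item Let $(\hat f,\hat\ell)$ minimize $\sum_k\int\{fG(\ell_k)-\tilde p_k\}^2$ over $\Theta$. Compute $\hat w$ from (\ref{weights}) under this fitted law, and set it to zero if it is undefined.
\item On the other half, average $R\hat w_k(Y)$ among subjects with $Z=k$, and sum over $k$.
\item Exchange the halves, and let $\hat\phi$ be the mean of the two estimates.
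\end{enumerate}

\begin{proposition}\label{est}
Suppose that (IV) and (N) hold, that the true law belongs to $\Theta$, and that it is identified in $\M_r(G)$, for instance by Result \ref{finite} or \ref{probit}. Then
\[
\sqrt n(\hat\phi-\phi)\xrightarrow{d}N(0,V),\qquad
V=\sum_{k=1}^K\frac{\operatorname{var}\{Rw_k(Y)\mid Z=k\}}{P(Z=k)} .
\]
\end{proposition}

\section{Conclusion}

For an outcome with connected support, a continuous IV identifies the full data law under any finite number of product interactions on any analytic scale, and neither needs to be known. With a known link and a bound on the number of interactions, finitely many IV values are enough.

Some limitations remain. Our results do not cover discrete outcomes, and they do not replace the result of Sun et al.\ (2018) that a binary IV suffices in model (\ref{sep}). The bound in Result \ref{finite} is not explicit, and we have found the optimal bound only for the probit link. Identification with an unknown link relies on analyticity, and we claim no rate of estimation in that case. We also make no claim that $\hat\phi$ is efficient.

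\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}\small
\item Arellano, M. and Bonhomme, S. (2017). Quantile selection models with an application to understanding changes in wage inequality. \emph{Econometrica} 85, 1--28.
\item Ax, J. (1971). On Schanuel's conjectures. \emph{Ann. Math.} 93, 252--268.
\item Bl\'azquez-Sanz, D., Casale, G., Freitag, J. and Nagloo, J. (2021). A differential approach to Ax--Schanuel, I. arXiv:2102.03384.
\item Chamberlain, G. (1986). Asymptotic efficiency in semi-parametric models with censoring. \emph{J. Econometrics} 32, 189--218.
\item Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econom. J.} 21, C1--C68.
\item Evertse, J.-H. and Zannier, U. (2008). Linear equations with unknowns from a multiplicative group in a function field. \emph{Acta Arith.} 133, 159--170.
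\item Heckman, J. J. (1979). Sample selection bias as a specification error. \emph{Econometrica} 47, 153--161.
\item Hironaka, H. (1973). Subanalytic sets. In \emph{Number Theory, Algebraic Geometry and Commutative Algebra}, 453--493. Kinokuniya, Tokyo.
\item Liu, L., Miao, W., Sun, B., Robins, J. and Tchetgen Tchetgen, E. (2020). Identification and inference for marginal average treatment effect on the treated with an instrumental variable. \emph{Statist. Sinica} 30, 1517--1541.
\item Manski, C. F. (1990). Nonparametric bounds on treatment effects. \emph{Amer. Econ. Rev.} 80, 319--323.
\item Sun, B., Liu, L., Miao, W., Wirth, K., Robins, J. and Tchetgen Tchetgen, E. J. (2018). Semiparametric estimation with data missing not at random using an instrumental variable. \emph{Statist. Sinica} 28, 1965--1983. Numbering follows arXiv:1607.03197.
\item Sun, B., Miao, W. and Wickramarachchi, D. S. (2023). On doubly robust estimation with nonignorable missing data using instrumental variables. arXiv:2311.08691; \emph{Statist. Sinica}, doi:10.5705/ss.202023.0383.
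\item Tchetgen Tchetgen, E. J. and Wirth, K. E. (2017). A general instrumental variable framework for regression analysis with outcome missing not at random. \emph{Biometrics} 73, 1123--1131.
\item van den Dries, L. and Miller, C. (1996). Geometric categories and o-minimal structures. \emph{Duke Math. J.} 84, 497--540.
\item Zhang, Y., Park, C., Liu, J., Lee, Y., Yu, M., Robins, J. M. and Tchetgen Tchetgen, E. J. (2025). A multiplicative instrumental variable model for data missing not-at-random. arXiv:2509.22499.
\end{list}

\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\noindent{\Large\bf Supplemental Appendix}

\medskip\noindent
We use the curve selection lemma (Hironaka, 1973): if $x_0$ lies in the closure of a subanalytic set, there is a real-analytic curve $x(\eps)$, defined near $0$, with $x(0)=x_0$ and with $x(\eps)$ in the set for small $\eps>0$. Sets defined by finitely many analytic equations and inequalities are subanalytic.

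\section*{Proof of Result \ref{main}}

\subsection*{Reduction to an analytic curve}

Suppose that $(F,\pi)$ and $(F^*,\pi^*)$ in $\M_\infty$ are equivalent and $F^*\ne F$. Stars mark the components of the second pair. Both propensity scores are positive, so $F$ and $F^*$ are mutually absolutely continuous and have the same support.

By Fubini's theorem there is a set $\Zs_0$ of probability one such that, for each $z\in\Zs_0$, (\ref{equiv}) holds for $F$-almost every $y$. Fixing one such $z$ gives a continuous version of $\rho$. By continuity, $\pi=\rho\pi^*$ then holds on all of $\Y\times\Zs_0$. Since $\int\rho\,dF=1$ and $\rho\not\equiv1$, the function $\rho$ takes values on both sides of one. By connectedness, the closed set $\{\rho=1\}$ is nonempty and is not open. So there is a point $y_0$ with
\begin{equation}\label{cross}
\rho(y_0)=1,\qquad y_0\in\overline{\{y:\rho(y)\ne1\}}.
\end{equation}

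Now regard $x=(\rho,h,b,h^*,b^*)$ as a vector of real variables. Let $x(y)$ be its value at $y$, and put $x_0=x(y_0)$. For $c=(q,a,q^*,a^*)$, define the analytic function
\[
E_c(x)=G(q+h+a^Tb)-\rho\,G^*(q^*+h^*+a^{*T}b^*).
\]
Then $E_{c(z)}\{x(y)\}=0$ on $\Y\times\Zs_0$.

\begin{lemma}\label{arc}
Let $B$ be an affine subspace of $\R^r$, possibly empty, with $b(y)\notin B$ for a dense set of $y$. There is an analytic curve $x(\eps)$ with $x(0)=x_0$ such that $\rho(\eps)\ne1$ and $b(\eps)\notin B$ for small $\eps>0$, and such that, for every $z\in\Zs_0$,
\begin{equation}\label{germ}
G(\ell_z)=\rho\,G^*(\ell_z^*)\quad\text{near }\eps=0.
\end{equation}
Here $\ell_z(\eps)=q(z)+h(\eps)+a(z)^Tb(\eps)$, and $\ell_z^*$ is defined in the same way.
\end{lemma}

\begin{proof}
The ring of analytic germs at $x_0$ is Noetherian. Hence finitely many of the $E_{c(z)}$ generate the same ideal as all of them. Consider the set on which these finitely many functions vanish, $\rho\ne1$ and $b\notin B$. Its closure contains $x_0$, by (\ref{cross}) and because a dense subset of $\Y$ is dense in the open set $\{y:\rho(y)\ne1\}$. Apply curve selection. The generators vanish along the resulting curve, and therefore so does the germ of every $E_{c(z)}$.
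\end{proof}

\subsection*{The functional equation has few solutions}

Each link, and its logarithm, extends holomorphically to some neighbourhood of the real line. We assume nothing about the size of that neighbourhood.

\begin{lemma}\label{few}
Let $G,G^*$ be links. Let $W$ be a finite-dimensional complex space of functions holomorphic near $0$ that contains the constants. Let $\rho$ be holomorphic near $0$ and nonconstant, with $\rho(0)=1$. For $p\in(0,1)$, let $\Sigma_p$ be the set of $(u,u^*)\in W^2$ such that
\[
u(0)=G^{-1}(p),\qquad u^*(0)=(G^*)^{-1}(p),\qquad G(u)=\rho\,G^*(u^*)\ \text{ near }0.
\]
Then each $\Sigma_p$ is finite, and $\{p:\Sigma_p\ne\emptyset\}$ has no accumulation point in $(0,1)$.
\end{lemma}

\begin{proof}
Put $L=\log G$, $L^*=\log G^*$ and $\gamma=\log\rho$. The equation becomes
\begin{equation}\label{log}
L(u)-L^*(u^*)=\gamma,\qquad \gamma'\not\equiv0.
\end{equation}
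After rescaling $\eps$, we may assume that $\gamma$ and all members of $W$ are holomorphic on a neighbourhood of the disc $|\eps|\le2$. Let $\|\cdot\|$ be the supremum norm on this disc.

\emph{Step 1: two preliminary facts.}
For $j=0,1$, put
\[
m_j(w)=\int_j^{j+1}\min_{|\eps|=t}|w(\eps)|\,dt .
\]
This functional is continuous and homogeneous. It is positive for holomorphic $w\not\equiv0$, since $w$ has finitely many zeros in the disc. By compactness of the unit sphere, every finite-dimensional space of such functions has a constant $\kappa>0$ with
\begin{equation}\label{remez}
m_j(w)\ge\kappa\|w\|,\qquad j=0,1.
\end{equation}

Next, if $u\in W$ and $u(0)$ is real, there is a piecewise smooth path in the disc from $0$ to the circle $|\eps|=2$ along which $u$ is real and nondecreasing. If $u$ is constant, take a radius. Otherwise lift the ray $u(0)+[0,\infty)$ through $u$, starting at $0$ and choosing any branch at each of the finitely many critical points. The lift can be continued while it stays in the disc. It must reach the boundary because $u$ is bounded there.

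\emph{Step 2: movable solutions cannot escape to infinity.}
Call $(u,u^*)\in\Sigma_p$ \emph{movable} if there is a nonzero $(v,v^*)\in W^2$ with
\begin{equation}\label{move}
L'(u)v=(L^*)'(u^*)v^*\quad\text{near }0.
\end{equation}
We claim that no sequence of movable solutions, with $p$ bounded away from zero, has both $\|u\|\to\infty$ and $\|u^*\|\to\infty$. Suppose that such a sequence exists.

Since $L'$ and $(L^*)'$ are positive on $\R$, neither $v$ nor $v^*$ is identically zero. Put $U=u'v^*$ and $U^*=(u^*)'v$. These functions belong to a fixed finite-dimensional space. Differentiate (\ref{log}), multiply by $v^*$ or by $v$, and use (\ref{move}). This gives
\[
L'(u)(U-U^*)=\gamma'v^*,\qquad (L^*)'(u^*)(U-U^*)=\gamma'v .
\]
In particular $U\ne U^*$, and we rescale $(v,v^*)$ so that $\|U-U^*\|=1$. Multiplying the two identities by $u'$ and $(u^*)'$ yields
\begin{equation}\label{split}
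\gamma'U=(L\circ u)'\,(U-U^*),\qquad \gamma'U^*=(L^*\circ u^*)'\,(U-U^*).
\end{equation}
Each identity now involves only one link, so the two can be continued along different paths.

Take the path of Step 1 for $u$. The function $L\circ u$ is holomorphic near this path, because $u$ is real on it. Hence the first identity in (\ref{split}) holds along the whole path. Let $\tau$ be the value of $u$ when the path first meets the unit circle, and let $\Gamma$ be the rest of the path. Before that point $u$ lies in $[u(0),\tau]$, so (\ref{remez}) gives
\[
\kappa\|u\|\le m_0(u)\le\max\{|u(0)|,|\tau|\}.
\]
Since $u(0)$ is bounded below and $u(0)\le\tau$, it follows that $\tau\to+\infty$. The path $\Gamma$ crosses every circle with radius between $1$ and $2$. Along it, $L\circ u$ is nondecreasing and lies in $[L(\tau),0)$. Therefore
\[
m_1(\gamma'U)\le\int_\Gamma|\gamma'U|\,|d\eps|
\le\int_\Gamma|(L\circ u)'|\,|d\eps|\le-L(\tau)\longrightarrow0 .
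\]
By (\ref{remez}), $\|\gamma'U\|\to0$. The same argument along the path for $u^*$ gives $\|\gamma'U^*\|\to0$. Multiplication by $\gamma'$ is injective on the finite-dimensional space containing $U$ and $U^*$. So $\|U-U^*\|\to0$, a contradiction.

\emph{Step 3: each $\Sigma_p$ is finite.}
Let $w_1,\dots,w_d$ be a basis of the members of $W$ that vanish at $0$, and write
\[
u=G^{-1}(p)+\sum_i\zeta_iw_i,\qquad u^*=(G^*)^{-1}(p)+\sum_i\zeta_{d+i}w_i .
\]
The Taylor coefficients of $G(u)-\rho G^*(u^*)$ at $\eps=0$ are polynomials $P_j(p,\zeta)$ in $\zeta\in\C^{2d}$. Their coefficients are complex-valued analytic functions of $p\in(0,1)$. For fixed $p$, their common zero set is $\Sigma_p$, which is thus a complex algebraic set.

If $\Sigma_p$ is infinite, it contains an algebraic curve, and the smooth points of this curve form an unbounded set. These points are movable, as we see by differentiating (\ref{log}) along the curve. Choose a sequence of them with $\|u\|+\|u^*\|\to\infty$. Suppose that $\|u^*\|$ is bounded along a subsequence. Then $u^*$ stays close to $(G^*)^{-1}(p)$ on a fixed small disc, so $u=G^{-1}\{\rho G^*(u^*)\}$ is bounded on that disc. All norms on $W$ are equivalent, so $\|u\|$ is bounded, which is false. The same holds with $u$ and $u^*$ exchanged. Thus both norms tend to infinity, contrary to Step 2.

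\emph{Step 4: the admissible $p$ form a discrete set.}
Let $\mathbb K$ be the field of fractions of the ring of complex-valued analytic functions on $(0,1)$. Suppose that the $P_j$ generate a proper ideal of $\mathbb K[\zeta]$. By the Nullstellensatz they have a common zero in a finite extension $\mathbb K(\vartheta)$. The coordinates of this zero are polynomials in $\vartheta$ over $\mathbb K$.

Remove from $(0,1)$ the poles of the coefficients of these polynomials and of the minimal polynomial of $\vartheta$, and the zeros of the discriminant of the latter. The removed set is discrete. Near any remaining point the minimal polynomial has an analytic root. This gives an analytic function $\zeta(p)$ with $P_j\{p,\zeta(p)\}=0$ for all $j$. Differentiating (\ref{log}) in $p$ shows that the corresponding solutions are movable, with $v(0)=(G^{-1})'(p)\ne0$. Letting $p\to1$ through the remaining points, we obtain movable solutions with $u(0)\to\infty$ and $u^*(0)\to\infty$. This contradicts Step 2.

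Hence the $P_j$ generate the unit ideal. Clearing denominators gives a finite sum $\sum_jQ_j(p,\zeta)P_j(p,\zeta)=D(p)$, where the $Q_j$ have analytic coefficients and $D\not\equiv0$ is analytic on $(0,1)$. If $\Sigma_p\ne\emptyset$ then $D(p)=0$, which proves the lemma.
\end{proof}

\subsection*{Sufficiency}

Assume the bounds in (a) and condition (\ref{rich}), and suppose that an equivalent pair with $F^*\ne F$ exists. Let $B$ be the set of $b\in\R^r$ for which $q(z)+a(z)^Tb$ has finite range on $\Zs_0$. Functions with finite range form a vector space, so $B$ is an affine subspace or is empty. By (\ref{rich}), $b(y)\notin B$ for a dense set of $y$.

Take the curve of Lemma \ref{arc}, and let $W$ be spanned by the constants and the coordinates of this curve. By (\ref{germ}), $(\ell_z,\ell_z^*)\in\Sigma_{\pi(y_0,z)}$ for every $z\in\Zs_0$. The numbers $\pi(y_0,z)$ lie in a compact subset of $(0,1)$. By Lemma \ref{few}, there are therefore only finitely many distinct functions $\ell_z$. Evaluating them at a small $\eps>0$ gives $b(\eps)\in B$, a contradiction.

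For (b), define $B$ with countable range in place of finite range. The same argument applies, because $\bigcup_p\Sigma_p$ is countable by Lemma \ref{few}.

\subsection*{Necessity}

If (\ref{rich}) fails, then $\pi(y,Z)$ takes finitely many values for all $y$ in a nonempty relatively open set $O\subset\Y$. The functions $\ell(y,\cdot)$, $y\in O$, are linear combinations of finitely many of them. Hence some set $\Zs_0$ of probability one has a finite measurable partition on whose cells all these functions are constant.

By (S), $O$ has more than one point. So there is a continuous $k\not\equiv0$ with compact support in $O$ and $\int k\,dF=0$. For small $\delta>0$, the function $\rho=1+\delta k$ satisfies $\rho>\pi$ on $\Y\times\Zs_0$, by compactness and because the partition is finite. On $\Y\times\Zs_0$, the difference $G^{-1}(\pi/\rho)-\ell$ is a finite sum of cell indicators multiplied by continuous functions of $y$. Adding this sum to $\ell$ gives an equivalent pair in $\M_\infty$ with the same link and with outcome law $\rho F\ne F$. \qed

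\section*{Proof of Result \ref{finite}}

Call a set \emph{definable} if it is definable in the o-minimal structure $\R_{\rm an}$, the real field with analytic functions restricted to compact boxes. Such sets are subanalytic. We use two standard facts (van den Dries and Miller, 1996). First, each member of a definable family can be partitioned into finitely many connected analytic manifolds, called cells, all drawn from a single definable family. Second, the members of a definable family of finite sets have bounded cardinality.

Use the notation $x,c,E_c$ above, with $G^*=G$ and $x\in\R^d$, $d=2r+3$. Choose $T$ with $G^{-1}([\sigma,1-\sigma])\subset(-T,T)$. Let $S_c$ be the set of $x$ at which both indices lie in $(-T,T)$ and $E_c(x)=0$. These sets form a definable family. Let $\mathcal F_0$ consist of $\{\rho>1\}$ and $\{\rho<1\}$. Recursively, let $\mathcal F_{j+1}$ be a definable family of cells partitioning the sets $D\cap S_c$ with $D\in\mathcal F_j$. Put $\mathcal F=\mathcal F_0\cup\dots\cup\mathcal F_d$.

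Take $D\in\mathcal F$ and a point $x_0\in\overline D$ at which $\rho=1$. Let $P(D,x_0)$ be the set of $p\in[\sigma,1-\sigma]$ for which some $c$ has the following two properties: $G(q+h+a^Tb)=p$ at $x_0$, and $S_c$ contains all points of $D$ near $x_0$. Curve selection in $D$ and Lemma \ref{few} show that $P(D,x_0)$ is finite. These sets form a definable family, so they all have fewer than $K$ elements for some $K=K(G,r,\sigma)$.

Now suppose that a pair is not identified. By (\ref{cross}), there are $y_n\to y_0$ with $\rho(y_n)\ne1$. Put $x_n=x(y_n)$ and
\[
\Zs_1=\{z\in\Zs_0:\sigma\le\pi(y_0,z)\le1-\sigma\}.
\]
For each $z\in\Zs_1$, the set $S_{c(z)}$ contains $x_n$ for all large $n$. Start with a cell $D\in\mathcal F_0$ that contains infinitely many $x_n$. If some $E_{c(z)}$ with $z\in\Zs_1$ is not identically zero on $D$, replace $D$ by a cell of $D\cap S_{c(z)}$ that contains infinitely many $x_n$. The dimension drops, since $E_{c(z)}$ is analytic and $D$ is a connected analytic manifold.

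After at most $d$ replacements we reach $D\in\mathcal F$ on which all these functions vanish, and $x_0\in\overline D$. Then $\pi(y_0,z)\in P(D,x_0)$ for all $z\in\Zs_1$. So $\pi(y_0,Z)$ takes fewer than $K$ values in $[\sigma,1-\sigma]$. \qed

\section*{Proof of Result \ref{probit}}

We need an inequality of Ax--Schanuel type for $\Phi$. The proof follows the method of Ax (1971); see Bl\'azquez-Sanz et al.\ (2021) for a general theory of such inequalities.

\begin{lemma}\label{ax}
Let $t_1,\dots,t_m$, $m\ge1$, be nonconstant holomorphic germs at $0$ with $t_i\ne\pm t_j$ for $i\ne j$. Then the field generated by the $t_i$ and the $\Phi(t_i)$ has transcendence degree at least $m+1$ over $\C$.
\end{lemma}

\begin{proof}
Let $\mathbb M$ be the field of meromorphic germs at $0$, and let $\Omega$ be its space of K\"ahler differentials over $\C$. Elements of $\mathbb M$ are algebraically independent over $\C$ exactly when their differentials are linearly independent over $\mathbb M$. Differentiation in $\eps$ induces the maps
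\[
\iota(f\,dg)=fg',\qquad \nabla(f\,dg)=f'\,dg+f\,d(g')
\]
on $\Omega$. Let $H=\ker\nabla$. Elements of $H$ that are independent over $\C$ are independent over $\mathbb M$. To see this, apply $\nabla$ to a shortest relation in which one coefficient equals one.

Write $\Phi_i=\Phi(t_i)$ and $e_i=\Phi'(t_i)$, and define
\[
\eta_i=\frac{de_i}{e_i}+t_i\,dt_i,\qquad \omega_i=d\Phi_i-e_i\,dt_i,\qquad \theta_i=\omega_i-\Phi_i\eta_i .
\]
Direct calculation gives
\[
\iota\omega_i=0,\qquad \nabla\eta_i=\nabla\theta_i=0,\qquad d\eta_i=0,\qquad d\theta_i=\eta_i\wedge\theta_i .
\]
A nonconstant germ and its exponential are algebraically independent. Hence $\eta_i\ne0$, and $\eta_i=\eta_j$ only if $t_i^2-t_j^2$ is constant.

Suppose that the transcendence degree is at most $m$. The $dt_i$ and $d\Phi_i$ then span a space of dimension at most $m$, on which $\iota$ is not zero. So the $\omega_i$ are dependent over $\mathbb M$. It follows that the $\theta_i$ are dependent over $\C$ modulo $H_0$, the complex span of the $\eta_i$. Choose a relation $\sum_{i\in I}c_i\theta_i\in H_0$ with nonzero constants $c_i$ and with $I$ nonempty and minimal, say $1\in I$.

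Applying $d$ gives $\sum_Ic_i\eta_i\wedge\theta_i=0$. By the independence property of $H$, this also holds in the exterior square of $H$ over $\C$. Contracting with any linear functional $\lambda$ on $H$ gives $\sum_Ic_i\lambda(\eta_i)\theta_i\in H_0$. By minimality, $\lambda(\eta_i)$ is the same for all $i\in I$. Thus $\eta_i=\eta_1$ on $I$. With $s=t_1^2$, we have $t_i^2=s+k_i$ for distinct constants $k_i$, where $k_1=0$.

Now $\eta_1\wedge\sum_Ic_i\theta_i=0$, so $\sum_Ic_i\theta_i=c_0\eta_1$ for a constant $c_0$. For $S=c_0+\sum_Ic_i\Phi_i$, this reads
\[
e_1\,d(S/e_1)=\sum_Ic_ie_i\,dt_i+St_1\,dt_1 .
\]
The right side is a multiple of $ds$, so $S/e_1$ is algebraic over $\C(s)$. Consequently, for suitable local branches,
\[
e^{s/2}\Big\{c_0+\sum_Ic_i\Phi\big(\sqrt{s+k_i}\big)\Big\}
\]
is an algebraic function of $s$. Continue it to a point near $s=0$, then once around $0$, and subtract the two branches. Only the first square root changes sign. So $c_1e^{s/2}\{2\Phi(\sqrt s)-1\}$ is algebraic, which is impossible because it grows exponentially as $s\to+\infty$.
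\end{proof}

\subsection*{Sufficiency of $2r+3$ values}

Suppose that a pair is not identified, and take the curve of Lemma \ref{arc} with $B=\emptyset$. Choose $z_1,\dots,z_K\in\Zs_0$ with distinct values of $\pi(y_0,z_k)$, and write $\ell_k=\ell_{z_k}$. We show that $K\le2r+2$. Along the curve,
\begin{equation}\label{lin}
\Phi(\ell_k)-\rho\,\Phi(\ell_k^*)=0,\qquad k=1,\dots,K,
\end{equation}
where $\rho$ is nonconstant and the numbers $\ell_k(0)=\ell_k^*(0)$ are distinct. Let $t_1,\dots,t_m$ represent, up to sign, the nonconstant functions among the $\ell_k$ and $\ell_k^*$. Since $\Phi(-t)=1-\Phi(t)$, equations (\ref{lin}) form an inhomogeneous linear system over $\C(\rho)$ in the unknowns $\Phi(t_1),\dots,\Phi(t_m)$.

We claim that its coefficient matrix has rank $K$. No row is zero: $\ell_k$ and $\ell_k^*$ cannot both be constant, and $\pm1\pm\rho\not\equiv0$. Rows $j\ne k$ can share an unknown only if $\ell_j(0)=-\ell_k(0)$. So the rows fall into groups of size at most two, with disjoint sets of unknowns. If two rows $j,k$ were proportional, they would involve the same unknowns. Comparing values at $0$ would then give $\{\ell_k,\ell_k^*\}=\{-\ell_j,-\ell_j^*\}$, including any constant members. There are two cases.
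\begin{itemize}
\item If $\ell_k=-\ell_j$ and $\ell_k^*=-\ell_j^*$, adding the two equations gives $\rho\equiv1$.
\item If $\ell_k=-\ell_j^*$ and $\ell_k^*=-\ell_j$, then $\Phi(\ell_j)+\Phi(\ell_k^*)=\Phi(\ell_j^*)+\Phi(\ell_k)$. By (\ref{lin}), $(\rho-1)\{\Phi(\ell_j^*)-\Phi(\ell_k^*)\}\equiv0$.
\end{itemize}
Both are impossible, which proves the claim.

It follows that $\rho,\Phi(t_1),\dots,\Phi(t_m)$ have transcendence degree at most $1+m-K$. The $t_i$ are affine combinations of the $2r+2$ coordinates of $(h,b,h^*,b^*)$. Lemma \ref{ax} gives
\[
m+1\le(2r+2)+(1+m-K),
\]
that is, $K\le2r+2$.

\subsection*{Failure with $2r+2$ values}

Let $r\ge1$, $K=2r+2$ and $\xi=\Phi/\Phi'$. The function $\xi$ is not rational and $\xi'(t)=1+t\xi(t)$, so $1,\xi,\xi'$ are linearly independent. We can therefore choose $q\in\R^K$ with distinct entries, and $n_0\in\R^K$, such that
\[
n_0^T\one=n_0^T\xi(q)=0,\qquad n_0^T\xi'(q)\ne0 .
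\]
Choose a $K\times r$ matrix $A$ with $n_0^TA=0$ and with $(\one,A)$ of rank $r+1$. Then choose a $K\times r$ matrix $J$ with $J^T\one=0$ and $J^TA=I_r$. Put
\[
\ell=q+h\one+Ab,\qquad \ell^*=\Phi^{-1}\{\Phi(\ell)/(1+y)\}=\ell-y\,\xi(\ell)+O(y^2),
\]
and consider the $r+1$ equations
\[
J^T(\ell^*-q)=0,\qquad y^{-1}n_0^T(\ell-\ell^*)=0 .
\]
They are analytic in $(y,h,b)$ near the origin, and at $y=0$ they reduce to $b=0$ and $n_0^T\xi(\ell)=0$. The origin is a solution. The Jacobian in $(b,h)$ there is block triangular, with diagonal blocks $I_r$ and $n_0^T\xi'(q)$. The implicit function theorem gives a continuous solution $h(y),b(y)$ for small $|y|$.

Along this solution, $\ell^*-q$ is orthogonal to $n_0$ and to the columns of $J$. These $r+1$ vectors are independent, so $\ell^*-q$ lies in a fixed space of dimension $r+1$ that contains $\one$. Hence $\ell^*$ has the form (\ref{model}) with $r$ interaction terms. Let $F$ be uniform on a short interval centred at zero, let $dF^*=(1+y)\,dF$, and let $Z$ be uniform on $\{1,\dots,K\}$. The two pairs are different and equivalent, and $\ell(y)$ has $2r+2$ distinct entries for every $y$ in the interval. \qed

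\section*{Proof of Proposition \ref{est}}

In this proof $\|\cdot\|$ is the $L^2[0,1]$ norm. The $p_k$ are Lipschitz, so the histograms have integrated squared bias and variance of order $n^{-2/3}$. With $\hat p_k=\hat fG(\hat\ell_k)$, the minimizing property gives
\[
\|\hat p-p\|\le2\|\tilde p-p\|=O_p(n^{-1/3}).
\]
An index has the form (\ref{model}) exactly when the vectors $\ell(y)-\ell(0)$ span at most $r$ dimensions modulo $\one$. This condition is closed, so $\Theta$ is compact in the supremum norm by the Arzel\`a--Ascoli theorem. Identification then implies that $\Delta=\hat\ell-\ell$ and $\delta=\log\hat f-\log f$ tend to zero uniformly, in probability.

Decompose $\hat\ell-q=\hat h\one+A\hat b+N\hat c$, and put $\hat\beta=(1,\hat b^T)^T$. Then $|\hat b-b|+|\hat c|=O(|\Delta|)$ pointwise. By (N), the values of $\beta$ at some $r+1$ points are linearly independent. With probability tending to one, so are those of $\hat\beta$. The vectors $(\hat\beta(y),\hat c(y))$ span at most $r+1$ dimensions, so $\hat c=\hat\Lambda\hat\beta$ for a constant matrix $\hat\Lambda=o_p(1)$. Thus
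\[
\hat\ell=\hat q+\hat h\one+\hat A\hat b,\qquad (\hat q,\hat A)=(q,A)+N\hat\Lambda .
\]
By (N) and continuity, $\hat M\to M$ and $\hat w\to w$ uniformly, in probability.

We next obtain rates. A Taylor expansion gives $\log\hat p_k-\log p_k=\delta+\Delta_k/\xi(\ell_k)+O(\Delta_k^2)$. Hence $e=\Delta+\delta\,\xi(\ell)$ satisfies
\[
\|e\|\le O_p(n^{-1/3})+o_p(1)\|\Delta\|,\qquad N^Te=\hat\Lambda\hat\beta+\delta\nu .
\]
Applying $\Pi$ to the last identity and using (N) gives $|\hat\Lambda|=O_p(\|e\|)$. Since $|\nu|$ is bounded below, the same bound holds for $\|\delta\|$, and then for $\|\Delta\|$. Therefore
\[
|\hat\Lambda|+\|\delta\|+\|\Delta\|=O_p(n^{-1/3}).
\]

Identities (\ref{orth}) hold under the fitted law. The second of them and a Taylor expansion give
\[
\sum_k\int\hat w_kp_k-\phi=-\int\hat M^T\Delta f+O_p(\|\Delta\|^2).
\]
Now $\Delta=(\hat h-h)\one+\hat A(\hat b-b)+N\hat\Lambda\beta$. The first and third identities therefore give
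\[
\int\hat M^T\Delta f=\int\hat M^TN\hat\Lambda\,(\beta f-\hat\beta\hat f)=O_p(n^{-2/3}).
\]
So the bias, conditional on the training half, is $o_p(n^{-1/2})$. Conditional on that half and on the IV values, the centred stratum averages of $R\{\hat w_k(Y)-w_k(Y)\}$ have variance $o_p(n^{-1})$. Combining the two halves,
\[
\hat\phi-\phi=\frac1n\sum_{i=1}^n\sum_{k=1}^K\frac{I(Z_i=k)}{P(Z=k)}
\big[R_iw_k(Y_i)-E\{Rw_k(Y)\mid Z=k\}\big]+o_p(n^{-1/2}).
\]
The central limit theorem completes the proof. \qed

\medskip\noindent
\emph{Condition (N) for the probit link.}
Let $K\ge r+3$ and let $q$ have distinct entries. Distinct translates of $\xi=\Phi/\Phi'$ grow at different rates and so are linearly independent. For each small $b$, the direction of $N^T\xi(q+h\one+Ab)$ therefore varies with $h$. Take $r+1$ affinely independent small values of $b$, and pair each with two values of $h$ that give different directions. At these $2r+2$ points, the linear equations $\Lambda\beta\wedge\nu=0$ force $\Lambda=0$. By analyticity, the same is true for almost every choice of $2r+2$ values of $(h,b)$. Thus (N) holds whenever the curve $(h,b)$ avoids the zeros of $\nu$ and its values at $2r+2$ fixed points avoid a null set.

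\end{document}
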